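# Essential meridional surfaces for tunnel number one knots via annulus decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of a theorem of Eudave-Muñoz: for all $g,n\ge 1$ there are infinitely many tunnel number one knots whose exteriors contain an essential, meridionally incompressible surface of genus $g$ with $2n$ meridional boundary components. Annuli disjoint from the knot cut both sides of the surface into solid tori and $I$-bundles, and each piece is checked directly.

*Keywords:* tunnel number one knot, essential surface, meridional surface.

## 1. Introduction

This paper concerns surfaces with meridional boundary in the exterior $E(K)=S^3-\operatorname{int}N(K)$ of a knot $K$. A nontrivial knot $K$ has *tunnel number one* if it has an *unknotting tunnel*, that is, an arc $\tau$ with $\tau\cap K=\partial\tau$ for which the exterior of $K\cup\tau$ is a handlebody.

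A closed surface $S\subset S^3$ which meets $K$ transversely determines a *meridional surface* $\hat S=S\cap E(K)$. This surface is *essential* if it is incompressible, $\partial$-incompressible and not boundary parallel. It is *meridionally incompressible* if, whenever a disk $D$ with $D\cap S=\partial D\subset\hat S$ meets $K$ transversely in at most one point, $\partial D$ is trivial or boundary parallel in $\hat S$.

Gordon and Reid [GR] proved that a tunnel number one knot has no essential meridional surface of genus $0$. Closed essential surfaces do occur. Morimoto and Sakuma [MS] classified the knots which have an essential torus, and Eudave-Muñoz [E1] found examples of every higher genus. In [E2] he answered a question of [GR] with the theorem that we reprove here.

**Theorem 3.2.** *Let $g\ge1$ and $n\ge1$. There are infinitely many tunnel number one knots whose exterior contains a connected, essential, meridionally incompressible meridional surface of genus $g$ with $2n$ boundary components.*

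The proof in [E2] starts from the closed surfaces of [MS] and [E1] and uses a Dehn surgery theorem from [CGLS]. It then analyzes compressing disks in several cases, and repeats the analysis for disks which meet the knot. A second proof, by Eudave-Muñoz and Ramírez-Losada [ER], is part of their classification of meridional surfaces for $(1,1)$-knots. It cuts along annuli, some of them punctured by the knot, and works under a list of conditions on the strands in each piece. The proof below uses none of these results. We do not claim that our knots are $(1,1)$-knots, and we do not treat the separate theorem of [E2] on disjoint closed surfaces.

The idea is as follows. The surface $S$ bounds a handlebody $W$, chosen as a chain of $g$ solid tori lying at different levels of a thickened Heegaard torus. We regard $W$ as an $I$-bundle over a band sum of $g$ Möbius bands. The boundary $k$ of this band sum lies on $S$ and has one maximum and one minimum. A neighborhood of $k$ and the upper Heegaard solid torus therefore form a genus two Heegaard handlebody, and we take $K$ to be a suitable core of it. Because $k$ lies on $S$, both sides of $S$ decompose along annuli which miss $K$. One outermost arc argument then gives incompressibility and meridional incompressibility together.

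Several ingredients come from earlier work. The handlebody $W$ is a neighborhood of a toroidal graph of [E1] (see also [E3]), and building $K$ inside a neighborhood of a knot and its tunnel is the iteration of [E1] and [E2]. Level annuli, and the device of closing up an arc to a nontrivial knot in order to exclude a disk, appear in [ER, §2]. Vertical band sums of $(1,1)$-knots appear in [EMR]. Theorem 2.1 is a form of the standard argument for gluing along annuli. The simplification comes from using the $I$-bundle structure, which confines all the arcs of $K$ to two solid tori.

We work in the PL category. We write $N(\cdot)$ for a regular neighborhood, $\operatorname{cl}$ for closure, and $\Delta$ for the minimal intersection number of two curves on a torus. A *longitude* of a solid torus is any curve on its boundary which meets a meridian once. Apart from textbook facts, the only result we use is one from [BM], and it serves only to distinguish infinitely many of the knots.

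## 2. A criterion for essential meridional surfaces

Let $K$ be a knot in $S^3$. A *marked manifold* $(M,t,c)$ consists of:

- a compact 3-manifold $M\subset S^3$ whose boundary is transverse to $K$;
- the set $t=K\cap M$, which we assume is a union of arcs, and whose endpoints we call *punctures*;
- a union $c$ of disjoint simple closed curves in $\partial M-t$, none of them null-homotopic in $M$.

Either $t$ or $c$ may be empty.

A properly embedded disk $D\subset M$ is *small* if $\partial D$ misses the punctures, $D$ is transverse to $t$ and $c$, and $|D\cap(t\cup c)|\le1$. It is *trivial* if $\partial D$ bounds a disk $F\subset\partial M-c$ containing at most one puncture. In that case

$$|F\cap K|=|D\cap K|, \tag{1}$$

because the sphere $D\cup F$ meets $K$ an even number of times. A marked manifold is *tight* if all its small disks are trivial. In particular, no small disk in a tight manifold meets $c$.

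**Theorem 2.1.** *Let $(M,t,\emptyset)$ be a marked manifold with connected boundary of positive genus, and let $\mathcal A$ be a union of disjoint properly embedded annuli in $M-t$. Cut $M$ along $\mathcal A$, and mark each piece with its arcs of $t$ and the cores of the annuli in its boundary. If every piece is a tight marked manifold, then $(M,t,\emptyset)$ is tight.*

*Proof.* Suppose not. Choose a nontrivial small disk $D$, transverse to $\mathcal A$, for which $D\cap\mathcal A$ has the fewest components.

Suppose $D\cap\mathcal A$ contains circles. One which is innermost in $D$ is null-homotopic in a piece, so it is inessential in $\mathcal A$. Hence some circle of intersection bounds a disk in $\mathcal A$ whose interior misses $D$. Surgery along this disk gives a small disk with the same boundary as $D$ and fewer intersections, a contradiction.

Suppose some arc of $D\cap\mathcal A$ is inessential in $\mathcal A$. Boundary compress $D$ along an outermost disk cut from $\mathcal A$ by such an arc. This gives two disjoint small disks $D_1,D_2$, both trivial by minimality. Let $F_1,F_2\subset\partial M$ be the corresponding disks. By (1) they contain at most one puncture in total. They are disjoint or nested, since $\partial M$ is not a sphere. The curve $\partial D$ is a band sum of $\partial F_1$ and $\partial F_2$ along a band without punctures, so in either case it bounds a disk in the union of $F_1$, $F_2$ and the band. Thus $D$ is trivial, a contradiction.

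So every component of $D\cap\mathcal A$ is a spanning arc of an annulus, and we may assume it crosses the core once. If there are any such arcs, they cut off at least two outermost subdisks of $D$, and one of these misses $t$. That subdisk is a small disk in a piece and meets a marked curve, contrary to tightness.

Therefore $D$ lies in a piece. There $\partial D$ bounds a disk $F$ which has at most one puncture and misses the cores of the annuli. As $\partial F$ misses the annuli, so does $F$. Hence $F\subset\partial M$ and $D$ is trivial, a contradiction. ∎

The next three lemmas supply the pieces.

**Lemma 2.2.** *Let $W$ be an orientable $I$-bundle whose zero section $\Sigma$ is a compact connected surface with one boundary component, other than a disk. Then $(W,\emptyset,\partial\Sigma)$ is tight.*

*Proof.* The curve $\partial\Sigma$ is nontrivial in $\pi_1(W)=\pi_1(\Sigma)$. It is zero in $H_1(W;\mathbb Z/2)$, so a small disk $D$ meets it an even number of times, and hence not at all. The surface $\partial W-\partial\Sigma$ deformation retracts to the $\partial I$-bundle, which covers $\Sigma$, so it is $\pi_1$-injective in $W$. Thus $\partial D$ bounds a disk in it. ∎

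**Lemma 2.3.** *Let $T_0$ be a torus $T$ with an open disk removed. Let $c_0\subset T_0\times\{0\}$ and $c_1\subset T_0\times\{1\}$ be simple closed curves with $\Delta(c_0,c_1)\ge2$ in $T$. Then $(T_0\times I,\emptyset,c_0\cup c_1)$ is tight.*

*Proof.* The manifold $T_0\times I$ is a genus two handlebody, and $[c_0],[c_1]$ are primitive classes in $H_1(T_0\times I)=H_1(T)$. Let $D$ be a small disk. It misses one of the curves, say $c_0$.

If $D$ is nonseparating, intersection with $D$ is a surjection $H_1(T)\to\mathbb Z$ which kills $[c_0]$. Its value on $[c_1]$ is then $\pm\Delta(c_0,c_1)$, which is impossible for a small disk.

So $D$ separates, and by parity it misses both curves. If $\partial D$ were essential in the boundary, $D$ would cut $T_0\times I$ into two solid tori, splitting $H_1(T)$ as $\mathbb Z\oplus\mathbb Z$. Each $[c_i]$ would generate one of the summands, giving $\Delta(c_0,c_1)\le1$. Hence $\partial D$ bounds a disk in the boundary, and this disk cannot contain $c_0$ or $c_1$. ∎

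Let $V$ be a solid torus, $D_0\subset\partial V$ a disk, and $\sigma\subset\partial V$ a simple closed curve meeting $D_0$ in one arc. Pushing the interior of $\operatorname{cl}(\sigma-D_0)$ into $\operatorname{int}V$ gives a boundary parallel arc. We call this arc, or any arc isotopic to it with endpoints kept in $D_0$, an arc of *type* $\sigma$. If a longitude $c$ and a meridian $\mu$ are given, *type* $(p,q)$ means that $[\sigma]=p[c]+q[\mu]$.

**Lemma 2.4.** *Let $c\subset\partial V-D_0$ be a simple closed curve. Then $(V,t,c)$ is tight in each of the following cases.*

(a) *The curve $c$ winds $r\ge2$ times around $V$, and each arc of $t$, if there are any, has the type of a longitude.*

(b) *The curve $c$ is a longitude, $t\neq\emptyset$, and each arc of $t$ has type $(p,q)$ for some $p,q\ge2$.*

*Proof.* Call an arc of $t$ *split* if it lies in a ball $B\subset V$ such that $B\cap\partial V$ is a disk missing $c$. We first show that a nontrivial small disk $D$ produces a split arc.

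If $D$ is a meridian disk, we are in case (b), and $D$ meets $c$ once and misses $t$. The ball $\operatorname{cl}(V-N(D\cup c))$ then shows that every arc is split.

Otherwise $\partial D$ bounds a disk $F\subset\partial V$. By parity $\partial D$ misses $c$, and so $F$ misses $c$. As $D$ is nontrivial, $F$ contains at least two punctures. At most one arc of $t$ meets $D$, and such an arc has exactly one endpoint in $F$. So some arc lies in the ball bounded by $D\cup F$, and is split.

It remains to show that no arc $\rho$ of $t$ is split. In case (a), $\rho$ generates $H_1(V,\partial V-c)\cong\mathbb Z/r$, whereas a split arc represents zero.

In case (b), re-embed $V$ in $S^3$ so that $c$ bounds a disk outside $V$. The union of $V$ with a neighborhood of this disk is a ball. The arc $\rho$, closed up by an arc in the boundary of this ball, is the $(p,q)$ torus knot. Hence

$$G=\pi_1(V-\rho)/\langle\langle c\rangle\rangle$$

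is the group of that knot, which is not free. If $\rho$ were split by a ball $B$, van Kampen's theorem would give

$$\pi_1(V-\rho)=\pi_1(B-\rho)*\langle c\rangle .$$

Then $G\cong\pi_1(B-\rho)$ would be a subgroup of $\pi_1(V-\rho)$. But $\pi_1(V-\rho)$ is free, because $\rho$ is boundary parallel, and subgroups of free groups are free. ∎

## 3. Tunnel number one knots which satisfy the criterion

Fix $g,n\ge1$. Write

$$S^3=V_-\cup\,(T\times[1,2g])\,\cup V_+,$$

where $T$ is a torus and $V_-,V_+$ are solid tori attached at levels $1$ and $2g$. Let $\gamma_0,\gamma_{g+1}\subset T$ be the meridians of $V_-$ and $V_+$. Choose essential simple closed curves $\gamma_1,\dots,\gamma_g$ in $T$ with

$$\Delta(\gamma_i,\gamma_{i+1})\ge2\qquad(0\le i\le g). \tag{2}$$

For instance, if $\gamma_0=(1,0)$ and $\gamma_{g+1}=(0,1)$, let them alternate between $(2,3)$ and $(3,2)$.

**The surface.** For $1\le i\le g$ take an annulus $A_i\subset T$ with core $\gamma_i$, arranged so that one disk $\delta$ lies in the interior of every $A_i$. Let $W$ be the union of the solid tori

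$$W_i=A_i\times[2i-1,2i]\qquad(1\le i\le g)$$

and the tubes $\delta\times[2i,2i+1]$ for $1\le i<g$. This is a handlebody of genus $g$. Put $S=\partial W$ and $X=\operatorname{cl}(S^3-W)$.

**An $I$-bundle structure on $W$.** Fix a diameter $d$ of $\delta$, and spanning arcs $e_i$ of $A_i$ with $e_i\cap\delta=d$. Form a simple closed curve $k_i\subset\partial W_i$ from the two arcs $e_i\times\{2i-1,2i\}$ and one rising arc in each of the two walls $\partial A_i\times[2i-1,2i]$. One of the rising arcs is vertical, and the other spirals twice around its wall, in either direction.

Since $k_i$ winds twice around $W_i$, it bounds a Möbius band $\Sigma_i$ over which $W_i$ is an $I$-bundle. The disks $\delta\times\{2i-1,2i\}$ are neighborhoods in $\partial W_i$ of the subarcs $d\times\{2i-1,2i\}$ of $k_i$, so we may take them to be the parts of the bundle over these subarcs. Each tube is an $I$-bundle over the strip $d\times[2i,2i+1]$. Therefore $W$ is an $I$-bundle over the union $\Sigma$ of the Möbius bands and the strips. This surface is a boundary connected sum of $g$ Möbius bands, so $k=\partial\Sigma$ is a single curve on $S$.

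**A genus two handlebody.** Let $V$ be a thin regular neighborhood of $k$ in $W$, and put $W'=\operatorname{cl}(W-V)$. Let $c$ be the core of the annulus $V\cap W'$. Then $c$ is a longitude of $V$, and $(W',c)$ is homeomorphic to $(W,k)$.

The curve $k$ meets $V_+$ in the single arc $e_g\times\{2g\}$. So $D_0=V\cap V_+$ is a disk, which lies in $S$ and misses $c$. Thus

$$H=V\cup_{D_0}V_+$$

is a genus two handlebody, and $S\cap\operatorname{int}H=\operatorname{int}D_0$.

**The knot.** On $\partial V$ use the coordinates $(p,q)$ given by $c$ and a meridian. Let $J\subset\partial H$ be a simple closed curve made of two arcs. The first lies in $\partial V$ and closes up across $D_0$ to a $(2,3)$ curve. The second lies in $\partial V_+$ and closes up across $D_0$ to a longitude. Let $\ell\subset\partial V-D_0$ be a $(1,1)$ curve meeting $J$ once, which is possible since $\Delta((2,3),(1,1))=1$.

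Take $n$ parallel copies of $J$, and smooth their $n$ crossings with $\ell$ according to the orientations. The result is a single curve $K'$, of class $n[J]+[\ell]$ in the once-punctured torus which is a neighborhood of $J\cup\ell$. Push $K'$ into $\operatorname{int}H$, along a collar compatible with $D_0$, to obtain the knot $K$.

The smoothing joins each copy of $J$ to the next, and joins the last copy to the first by going around $\ell$. Hence $K$ meets $S$ in exactly $2n$ points, all in $D_0$, and:

- $K\cap X$ consists of $n$ arcs in $V_+$, each of the type of a longitude;
- $K\cap W$ consists of $n$ arcs in $V$, of which $n-1$ have type $(2,3)$ and one has type $(3,4)$.

**Lemma 3.1.** *The knot $K$ has an unknotting tunnel.*

*Proof.* Let $U$ be the solid torus $\operatorname{cl}(S^3-V_+)$. The arc $\kappa=\operatorname{cl}(k-V_+)$ is properly embedded in $U$. It goes down to level $1$ without ever rising, follows $e_1\times\{1\}$, and returns to level $2g$ without ever descending. After its horizontal steps are tilted slightly, a level preserving homeomorphism makes its two strands vertical. So $\kappa$ is boundary parallel in $U$, and its exterior in $U$ is a genus two handlebody. Since $H$ collapses onto $V_+\cup\kappa$, the manifold $\operatorname{cl}(S^3-H)$ is homeomorphic to this handlebody.

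Next we find a disk in $H$ which meets $K'$ once. Take meridian disks $P$ of $V_+$ and $Q$ of $V$, both missing $D_0$, with $|P\cap J|=1$ and $|Q\cap\ell|=1$. Note that $P$ misses $Q$ and $\ell$.

Suppose $Q$ meets $J$. As $J-\ell$ is an open interval, it contains an arc from $Q$ to $P$ whose interior misses both disks. Replace $Q$ by its band sum with $P$ along this arc, pushed off $P$. This removes one point of $Q\cap J$ and leaves $Q\cap\ell$ unchanged. By repeating this we make $Q$ disjoint from $J$. Since $K'$ agrees with $\ell$ outside a thin neighborhood of $J$, we now have $|Q\cap K'|=1$.

It follows that $H$ is the boundary connected sum of the solid torus $N(Q\cup K')$, whose core is isotopic to $K$, with another solid torus. So $H$ is a regular neighborhood of $K\cup\tau$ for some arc $\tau$, and $\tau$ is an unknotting tunnel. ∎

**Theorem 3.2.** *Let $g\ge1$ and $n\ge1$. There are infinitely many tunnel number one knots whose exterior contains a connected, essential, meridionally incompressible meridional surface of genus $g$ with $2n$ boundary components.*

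*Proof.* Take $K$ and $S$ as above. The surface $\hat S=S\cap E(K)$ is connected, and has genus $g$ and $2n$ meridional boundary components.

Cut $W$ along the annulus $V\cap W'$. The piece $(W',\emptyset,c)$ is tight by Lemma 2.2, and the piece $(V,K\cap V,c)$ is tight by Lemma 2.4(b).

Cut $X$ along the $g$ level annuli $C_i\times\{2i-\tfrac12\}$, where $C_i=\operatorname{cl}(T-A_i)$. This amounts to deleting the slabs $C_i\times(2i-1,2i)$, and leaves the following pieces:

- $V_-$, marked with a curve parallel to $\gamma_1$;
- $(T-\operatorname{int}\delta)\times[2i,2i+1]$ for $1\le i<g$, marked with curves parallel to $\gamma_i$ on the bottom and to $\gamma_{i+1}$ on the top;
- $V_+$, marked with the arcs $K\cap X$ and a curve parallel to $\gamma_g$ which misses $D_0$.

By (2), Lemma 2.3 and Lemma 2.4(a), all these pieces are tight.

Theorem 2.1 now shows that $(W,K\cap W,\emptyset)$ and $(X,K\cap X,\emptyset)$ are tight. A disk $D$ with $D\cap S=\partial D\subset\hat S$ which meets $K$ transversely at most once is a small disk in $W$ or $X$. By (1), $\partial D$ bounds a disk in $S$ with exactly $|D\cap K|$ punctures. So $\hat S$ is incompressible and meridionally incompressible.

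A connected two-sided incompressible surface in a knot exterior is $\partial$-incompressible unless it is a boundary parallel annulus [H, §1.2]. Since $g\ge1$, the surface $\hat S$ is not an annulus. It is therefore $\partial$-incompressible, and it is not boundary parallel. Thus $\hat S$ is essential. Its nonabelian fundamental group injects into $\pi_1(E(K))$, so $K$ is nontrivial. By Lemma 3.1, $K$ has tunnel number one.

Finally we show that infinitely many knots arise. We use the following consequence of the Torres formula [BM, Theorem 2.1]: if $K_m$ is obtained from a knot $K$ by $-1/m$ surgery on an unknot $u$ with $|\operatorname{lk}(K,u)|\ge2$, then the genus of $K_m$ tends to infinity with $|m|$.

Let $u$ be the core of $V_-$. Reversing the direction of the spiral in $W_g$ changes $\operatorname{lk}(k,u)$ by $\pm4\Delta(\gamma_g,\gamma_{g+1})\ne0$, so we may assume $\operatorname{lk}(k,u)\neq0$. The knot $K$ winds $2n+1$ times around $V$ and $n$ times around $V_+$. Hence

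$$|\operatorname{lk}(K,u)|\ \ge\ (2n+1)\,|\operatorname{lk}(k,u)|-n\ \ge\ 2 .$$

The surgery only replaces the meridian $\gamma_0$ by $\gamma_0\pm m\gamma_{g+1}$, and $\gamma_0$ enters the construction only through (2). The curve $\gamma_1$ is not parallel to $\gamma_{g+1}$, because $\Delta(\gamma_0,\gamma_1)\ge2$. So (2) continues to hold for all large $|m|$. The corresponding knots $K_m$ all have the required properties, and their genera are unbounded. ∎

For example, let $g=1$ and $\gamma_1=(2,3)$. Then $S$ bounds a neighborhood of a trefoil, and $k$ is a 2-cable of that trefoil. For $n=1$ this gives an iterate of a cabled trefoil, of the same kind as the example in [E2, Figure 4].
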